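\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Hyperbolic knots with small boundary slope diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct hyperbolic knots whose boundary slope diameter is an arbitrarily small fraction of the crossing number. Along the way we determine the crossing number of every iterated torus knot up to a factor of $13$: it is the total variation of the sequence of boundary slopes.
\end{abstract}

\maketitle

\section{Introduction}

For a knot $K$ in $S^3$, write $c(K)$ for the crossing number and $\diam(K)$ for the diameter of the set of non-meridional boundary slopes, which is a finite subset of $\mathbb Q$ by a theorem of Hatcher~\cite{Hatcher}. We show that $\diam(K)$ has no lower bound that is linear in $c(K)$, even for hyperbolic knots.

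Ichihara conjectured that $\diam(K)\le 2c(K)$, see~\cite{MMR}. Ishikawa, Mattman, Namiki and Shimokawa~\cite{IMNS} found alternating knots for which $\frac{\diam(K)}{c(K)}$ is arbitrarily large, so there is no linear upper bound. The known results in the other direction suggest a linear lower bound. Ichihara and Mizushima~\cite{IM1,IM2} proved $\diam(K)\ge 2c(K)$ for alternating knots and $\diam(K)\ge 2c(K)-6$ for Montesinos knots. The first inequality extends to adequate knots~\cite{FKP}, and non-trivial torus knots satisfy $\diam(K)>c(K)$. For a general non-trivial knot, Culler and Shalen~\cite{CS} showed that $\diam(K)\ge 2$ unless the meridian is a boundary slope. See Klaff and Shalen~\cite{KS} for the effect of cabling.

Our main result is that the ratio is not bounded away from zero.

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there is a hyperbolic knot $J$ with $\frac{\diam(J)}{c(J)}<\varepsilon$. More precisely, there are a constant $C$ and hyperbolic knots $J_m$ with $c(J_m)\to\infty$ and
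\[
\diam(J_m)\le C\,\frac{c(J_m)}{\log c(J_m)}.
\]
\end{thm}

The examples are modeled on iterated torus knots. Besides $s_0=0$, such a knot $K$ has one boundary slope $s_j$ for each cabling operation. We list them in the order in which the cablings are performed and put $\var(K)=\sum_j|s_j-s_{j-1}|$.

\begin{thm}\label{thm:var}
Every iterated torus knot $K$ satisfies $\frac1{13}\var(K)\le c(K)\le\var(K)$.
\end{thm}

Thus the diameter is the range of the sequence $(s_j)$, while the crossing number is comparable to its total variation. The closest earlier estimate is the genus bound of Freedman and He~\cite{FH} for satellites, which for these knots never exceeds $\diam(K)$. See also \cite{Lackenby,Ketchell} for comparisons of a satellite with a companion, and \cite{BM} for twisting along one circle. What we need, and what Theorem~\ref{thm:var} provides, is that the contributions of all the companions add up, with a constant that does not depend on their number.

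\begin{cor}\label{cor:itk}
\begin{enumerate}
\item Every iterated torus knot satisfies $\diam(K)\ge \frac{c(K)}{\log_4(13c(K))}$. Infinitely many of them attain this bound up to a constant factor.
\item For every $r$ there are iterated torus knots $K$ and $K'$ that have the same set of boundary slopes and satisfy $c(K')>r\,c(K)$.
\end{enumerate}
\end{cor}

We do not know whether $c/\log c$ is the least possible order of the diameter among all knots.

Section~\ref{sec:itk} collects the basic facts about iterated torus knots. In Section~\ref{sec:disk} we prove Theorem~\ref{thm:var} by counting the intersections of a knot with a singular disk bounded by a longitude, a quantity studied by Greene and Wiest~\cite{GW}. In Section~\ref{sec:hyp} we build hyperbolic knots that map onto iterated torus knots, using an imitation of Kawauchi~\cite{Kawauchi} and the octahedral blocks of Agol~\cite{Agol}. Section~\ref{sec:bdy} estimates all of their boundary slopes, without classifying the essential surfaces. Theorem~\ref{thm:main} is proved in Section~\ref{sec:pf}.

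\section{Iterated torus knots}\label{sec:itk}

We write $E(K)$ for the exterior of $K$. Essential surfaces are orientable, incompressible, boundary-incompressible and not boundary-parallel.

\begin{dfn}
Let $K_0$ be the unknot. For $1\le j\le m$, let $K_j$ be the cable of $K_{j-1}$ in the class $p_j\lambda_{j-1}+q_j\mu_{j-1}$. Here $\lambda_j$ and $\mu_j$ are the preferred longitude and the meridian of $K_j$, the integers $p_j\ge2$ and $q_j$ are coprime, and $|q_1|\ge2$. We call $K=K_m$ an {\em iterated torus knot}, and we put
\[
n_j=p_{j+1}\cdots p_m,\qquad s_0=0,\qquad s_j=p_jq_jn_j^2,\qquad \var(K)=\sum_{j=1}^m|s_j-s_{j-1}|.
\]
\end{dfn}

Take nested solid tori $V_0\supset V_1\supset\dots\supset V_m$ with cores $K_j$ and boundaries $T_j$. The tori cut $E(K)$ into $M_1=E(K_1)$ and the cable spaces $M_j=V_{j-1}\setminus\operatorname{int}V_j$, $j\ge2$. Each $M_j$ is Seifert fibered, with fiber $\lambda_j+p_jq_j\mu_j$ on $T_j$. Its base orbifold has Euler characteristic $-\chi_j$, where
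\[
\chi_1=1-\tfrac1{p_1}-\tfrac1{|q_1|}\ge\tfrac16,\qquad \chi_j=1-\tfrac1{p_j}\ge\tfrac12\quad(j\ge2).
\]
For $j\ge2$, in $H_1(M_j)$ we have
\begin{equation}\label{eq:hom}
\lambda_j=p_j\lambda_{j-1},\qquad \mu_{j-1}=p_j\mu_j .
\end{equation}

The next lemma is well known, see \cite[Sections 1 and 2]{KS}.

\begin{lem}\label{lem:slopes}
The boundary slopes of $K$ are $s_0,\dots,s_m$.
\end{lem}

\begin{proof}
This is classical for $m=1$. For $m\ge2$, an essential surface can be isotoped to meet $M_m$ and $E(K_{m-1})$ in essential surfaces. Conversely, parallel copies of essential surfaces in these two manifolds with the same slope on $T_{m-1}$ can be glued to an essential surface. A connected essential surface in $M_m$ that meets $T_m$ is vertical or horizontal. A vertical one has slope $p_mq_m$ on $T_m$. By \eqref{eq:hom}, a horizontal one has slopes $r$ on $T_{m-1}$ and $p_m^2r$ on $T_m$, and every $r\neq q_m/p_m$ occurs. The lemma follows by induction.
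\end{proof}

\begin{lem}\label{lem:upper}
$c(K)\le\var(K)$.
\end{lem}

\begin{proof}
Start with a round circle for $K_0$. Given a diagram of $K_{j-1}$ with writhe $w_{j-1}$, take $p_j$ blackboard parallels and insert the braid $(\sigma_1\cdots\sigma_{p_j-1})^{q_j-p_jw_{j-1}}$. This is a diagram of $K_j$ with writhe $w_j=p_j^2w_{j-1}+(p_j-1)(q_j-p_jw_{j-1})$. Put $\omega_j=n_j^2w_j$. The braid inserted at step $j$ accounts for $|\omega_j-\omega_{j-1}|$ crossings of the final diagram, and
\[
\omega_j-\omega_{j-1}=\left(1-\tfrac1{p_j}\right)(s_j-\omega_{j-1}).
\]
So $\omega_j$ lies between $\omega_{j-1}$ and $s_j$, and
\[
|\omega_j-\omega_{j-1}|+|s_j-\omega_j|=|s_j-\omega_{j-1}|\le|s_j-s_{j-1}|+|s_{j-1}-\omega_{j-1}|.
\]
Since $s_0=\omega_0=0$, summing over $j$ gives $\sum_j|\omega_j-\omega_{j-1}|\le\var(K)$.
\end{proof}

\section{Singular disks and crossing numbers}\label{sec:disk}

In this section we prove the lower bound in Theorem~\ref{thm:var}, in a form that will also apply to hyperbolic knots.

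\begin{dfn}
A knot $J$ {\em dominates} $K$ if there is a map $E(J)\to E(K)$ that restricts to a homeomorphism of the boundaries taking meridian to meridian.
\end{dfn}

\begin{prop}\label{prop:lower}
If $J$ dominates an iterated torus knot $K$, then $\var(K)\le13\,c(J)$.
\end{prop}

\begin{proof}
Put $c=c(J)$. In the Wirtinger presentation of a minimal diagram of $J$, the blackboard longitude is a product of $c$ conjugates of the meridian and its inverse. Hence a disk with $c$ holes maps to $E(K)$ so that the boundaries of the holes go to meridians in $T_m$, and the outer boundary goes to a curve $\lambda_m+w\mu_m$ in $T_m$. Make the map proper and transverse to the tori $T_j$. By a {\em curve} we mean a component of the preimage of some $T_j$.

Call a curve {\em meridional} if its class in $H_1(T_j)$ has the form $b\mu_j$, and then call $n_j|b|$ its {\em weight}. As $\mu_j=n_j\mu_m$ in $H_1(E(K))$, the number of holes inside a meridional curve is at least its weight. Delete the insides of all outermost meridional curves. If such a curve has $b=0$, cap it with a disk mapped into $T_j$, and push the cap off $T_j$ into the adjacent piece. We obtain a connected planar surface $\Sigma$. Its inner boundary curves are meridional with $b\ne0$, and their total weight is at most $c$. No other curve of $\Sigma$ is meridional. The curves cut $\Sigma$ into {\em regions}. Let $\Sigma_j$ be the union of the regions that map to $M_j$.

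We first use homology. Let $a_j\lambda_j+b_j\mu_j$ be the class of the part of $\partial\Sigma_j$ that maps to $T_j$, and put $r_j=n_jb_j$. We have $a_m=1$. We also have $r_1=0$, because $\partial\Sigma_1$ is null-homologous in $E(K_1)$. For $j\ge2$, by \eqref{eq:hom}, the part of $\partial\Sigma_j$ on $T_{j-1}$ has class $-p_ja_j\lambda_{j-1}-\frac{b_j}{p_j}\mu_{j-1}$. When we add $a_{j-1}\lambda_{j-1}+b_{j-1}\mu_{j-1}$, the curves in the interior of $\Sigma$ cancel, and only the meridional curves on $T_{j-1}$ remain. So $a_{j-1}=p_ja_j$, and $|r_{j-1}-r_j|$ is at most the total weight on $T_{j-1}$. Therefore $a_j=n_j$ and
\begin{equation}\label{eq:first}
\sum_{j=2}^m|r_j-r_{j-1}|\le c .
\end{equation}

Next we use the Euler characteristic. The outer boundary of a region $R$ is not meridional, so $R$ is not a disk. Suppose $R$ has $u(R)$ meridional and $v(R)$ non-meridional inner boundary curves. If $R\subset\Sigma_j$ has degree $d(R)$ over the base orbifold of $M_j$, then
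\[
\chi_j\,|d(R)|\le-\chi(R)=u(R)+v(R)-1 .
\]
Indeed, after we pull back to a finite cover $F\times S^1$ of $M_j$ and project to $F$, this is the usual degree inequality for proper maps of surfaces~\cite{Gromov}. The degrees of the regions in $\Sigma_j$ add up to $\pm(b_j-p_jq_ja_j)=\pm(r_j-s_j)/n_j$. Writing $n(R)=n_j$ for $R\subset\Sigma_j$, we get
\[
\sum_{j=1}^m\chi_j|r_j-s_j|\le\sum_Rn(R)\,u(R)+\sum_Rn(R)\,(v(R)-1).
\]
A meridional boundary curve of $R$ has weight at least $n(R)$, so the first sum on the right is at most $c$. If $R\subset\Sigma_j$ with $j\ge2$, then $v(R)\ge1$, because meridional curves vanish in $H_1(V_{j-1})$ and the outer boundary of $R$ does not. So the second sum does not decrease if every $n(R)$ is replaced by $n_1$. As $\Sigma$ is planar, the regions form a rooted tree, and $\sum_R(v(R)-1)=-1$. Since $\chi_j\ge\frac16$, we conclude that
\begin{equation}\label{eq:second}
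\sum_{j=1}^m|r_j-s_j|\le6c .
\end{equation}

Finally, $r_1=s_0=0$, so \eqref{eq:first} and \eqref{eq:second} give
\[
\var(K)\le2\sum_{j=1}^m|r_j-s_j|+\sum_{j=2}^m|r_j-r_{j-1}|\le13c.\qedhere
\]
\end{proof}

Theorem~\ref{thm:var} follows from Lemma~\ref{lem:upper} and the case $J=K$ of Proposition~\ref{prop:lower}.

\begin{proof}[Proof of Corollary~\ref{cor:itk}]
(1) We have $c(K)\le\var(K)\le m\diam(K)$ and $4^m\le|s_1|\le13c(K)$, which gives the inequality. Now take $p_j=2$ and $q_j=(-1)^j(4^j-1)$. Then $s_j=(-1)^j\,2\,(4^m-4^{m-j})$. Hence $\diam(K)<4^{m+1}$, while $c(K)\ge\frac1{13}\var(K)\ge\frac19m4^m$.

(2) Let $m=2h$, and let $\pi$ be the permutation that lists $1,\dots,m$ in the order $h+1,1,h+2,2,\dots,2h,h$. Choose distinct primes $p_1,\dots,p_m,p_1',\dots,p_m'$, and let $D$ be the square of their product. For large $X$, choose integers
\[
s_j=\frac{u_jD}{p_j\,p'_{\pi^{-1}(j)}},\qquad u_j\equiv1\pmod D,\qquad |s_j-jX|\le D^2 .
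\]
Then $s_j$ is divisible exactly once by $p_j$, and by the square of every other $p_i$. So $s_1,\dots,s_m$ is the sequence of an iterated torus knot $K$ with winding numbers $p_j$. In the same way, $s_{\pi(1)},\dots,s_{\pi(m)}$ is the sequence of a knot $K'$ with winding numbers $p_j'$. These knots have the same boundary slopes by Lemma~\ref{lem:slopes}. Up to errors bounded independently of $X$, we have $\var(K)=mX$ and $\var(K')\ge mhX$. Thus $c(K')>\frac h{14}c(K)$ for large $X$.
\end{proof}

\section{Hyperbolic knots}\label{sec:hyp}

In this section we pull a finger of an iterated torus knot through all the tori $T_j$ and entangle its tip. The tangle at the tip will not depend on $m$.

Let $V_0$ be an unknotted solid torus with boundary $T_0$ and complementary solid torus $W$. On $T_0$ choose an annulus $U_0$ whose core $A_0$ is a meridian of $V_0$, and a disk $\Delta_0$ disjoint from $U_0$. Put $Z=\partial\Delta_0$. Let $\gamma_0$ be a properly embedded arc in $W$ obtained by pushing in an arc from the interior of $\Delta_0$. The existence theorem for almost identical imitations, applied to the pair $(W,\gamma_0)$, gives the following.

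\begin{lem}[{\cite[Theorem 1.1]{Kawauchi}}]\label{lem:kawauchi}
There is a properly embedded arc $\gamma\subset W$ with $\partial\gamma=\partial\gamma_0$ and the following properties.
\begin{enumerate}
\item The exterior $G$ of $\gamma$ in $W$ is hyperbolic with totally geodesic boundary.
\item There is a map $W\to W$ that is the identity on $\partial W$, takes a regular neighborhood of $\gamma$ homeomorphically to one of $\gamma_0$, and takes $G$ to the exterior of $\gamma_0$.
\end{enumerate}
\end{lem}

We fix $\gamma$ once and for all. Now let $m\ge1$. For $j=1,\dots,m$, let $V_j$ be a thin neighborhood of a knot that is a closed $2$-braid in $V_{j-1}$, and let $T_j=\partial V_j$. The cable space $C_j=V_{j-1}\setminus\operatorname{int}V_j$ fibers over the circle, and its fibers are twice-punctured meridian disks. Inductively, let $\Pi_j$ be a fiber with outer boundary $A_{j-1}$. The two inner boundary curves of $\Pi_j$ cut $T_j$ into two annuli. Let $U_j$ be a slight enlargement of one of them, and let $A_j$ be its core. In another fiber, join $\Delta_{j-1}$ to $T_j\setminus U_j$ by an embedded arc. Thicken the arc to a solid tube whose ends are $\Delta_{j-1}$ and a disk $\Delta_j\subset T_j\setminus U_j$. Together these form a tube $H$ from $\Delta_0$ to $\Delta_m$.

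\begin{dfn}
Let $K$ be the core of $V_m$, with a finger pulled out through $H$ so that its tip is the arc $\gamma_0\subset W$. Let $J$ be the knot obtained from $K$ by replacing $\gamma_0$ with $\gamma$. Let $M$ be the exterior of the link $A_0\cup\dots\cup A_{m-1}\cup J\cup Z$. We denote its boundary tori, in this order, by $\partial_eM$ for $e\in I=\{0,\dots,m,Z\}$.
\end{dfn}

We form $M$ by removing thin neighborhoods of $J$, of $U_0,\dots,U_{m-1}$, and of the lateral annulus of $H$. The exterior of $J$ in the solid torus $V_m\cup H$ is a product $(T_m\setminus\operatorname{int}\Delta_m)\times[0,1]$, in which $A_m$ is parallel to the meridian of $J$. We collapse this product. Then $M$ contains the pairs of pants $\Pi_1,\dots,\Pi_m$ and $P_j=T_j\setminus\operatorname{int}(U_j\cup\Delta_j)$, $0\le j\le m$. We call their boundary curves {\em cuffs}. The cuffs lie on the tori with the following indices:
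\begin{equation}\label{eq:cuffs}
\Pi_j:\ (j-1,\,j,\,j),\qquad\qquad P_j:\ (Z,\,j,\,j).
\end{equation}
The pants cut $M$ into $G$ and {\em blocks} $B_1,\dots,B_m$, where $B_j$ is $C_j$ cut along $\Pi_j$ with the tube removed. The boundary of $G$ consists of $P_0$, $P_m$ and one annulus on each of $\partial_0M$, $\partial_mM$ and $\partial_ZM$. The boundary of $B_j$ consists of $P_{j-1}$, $P_j$, two copies of $\Pi_j$ and six annuli.

The product $\Pi_j\times[0,1]$ is the exterior of a planar theta graph in $S^3$, and the tube follows a level arc between two of its edges. So each block is the exterior of a planar tetrahedral graph. The pants correspond to the vertices and the annuli to the edges.

\begin{lem}\label{lem:M}
The interior of $M$ has a complete hyperbolic metric of finite volume.
\end{lem}

\begin{proof}
Each piece has a hyperbolic metric of finite volume in which the annuli are cusps and the pants are totally geodesic. For a block, this metric is made of two regular ideal octahedra~\cite{Agol}. For $G$, it exists by Thurston's hyperbolization theorem~\cite{Thurston}, since $G$ is irreducible, boundary-irreducible, atoroidal and anannular. The hyperbolic structure on a thrice-punctured sphere is unique, so the metrics fit together as in~\cite{Adams}.
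\end{proof}

Next we choose coordinates on $\partial M$. In each pair of pants choose a base point and an embedded tripod that joins it to the three cuffs. In each annulus choose a spanning arc that joins the feet of the two adjacent tripods. We make these choices in $G$ independently of $m$. Up to homeomorphisms preserving each cuff and the orientation, a pair of pants contains only two tripods. So we can choose the spanning arcs in such a way that all marked blocks, for all $m$, belong to a fixed finite list of homeomorphism types.

Let $h_e$ be the class of the cuffs on $\partial_eM$. It is the meridian of $J$ for $e=m$, and the preferred longitude of the corresponding unknot for $e\ne m$. The spanning arcs on $\partial_eM$ form a closed curve $v_e$ that crosses $h_e$ once. Orient these curves so that $(h_e,v_e)$ is a positive basis for the boundary orientation of $M$. This determines the pair up to changing both signs.

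\begin{dfn}
For an integer vector $t=(t_0,\dots,t_{m-1},t_Z)$, let $J(t)$ and $K(t)$ be the images of $J$ and $K$ after surgery on $A_0\cup\dots\cup A_{m-1}\cup Z$ along the slopes $v_e+t_eh_e$.
\end{dfn}

\begin{lem}\label{lem:twist}
$J(t)$ and $K(t)$ are knots in $S^3$, and $J(t)$ dominates $K(t)$. Apart from two values of $t_0$, the knot $K(t)$ is an iterated torus knot with all $p_j=2$ and
\[
s_{j+1}-s_j=\pm4^{m-j}\,t_j+o_j\qquad(0\le j<m),
\]
where the signs and the integers $o_j$ do not depend on $t$.
\end{lem}

\begin{proof}
The surgery on $A_j$ twists $V_j$ along a meridian disk, and the surgery on $Z$ twists along $\Delta_0$. The number of twists is $\pm t_e$ plus a constant. So the ambient manifold is again $S^3$. The map of Lemma~\ref{lem:kawauchi}, extended by the identity, gives the domination.

The finger of $K$ can be retracted through $\Delta_0$, so the surgery on $Z$ does not affect $K$. One twist of $V_j$ adds $n_j^2=4^{m-j}$ to each of $s_{j+1},\dots,s_m$ and fixes $s_0,\dots,s_j$. The excluded values of $t_0$ are those that give $q_1=\pm1$.
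\end{proof}

\section{Estimation of boundary slopes}\label{sec:bdy}

In this section we show that every boundary slope of $J(t)$ nearly solves a linear system of a very restricted kind. From now on all constants, including those implied by $O(\cdot)$, are independent of $m$, of $t$ and of the surface under consideration. We write $\|x\|$ for the maximum norm.

\begin{prop}\label{prop:linear}
There are a constant $C_0$ and a finite set $\mathcal L$ of rational linear subspaces of $\R^3$, both independent of $m$ and $t$, with the following property. Suppose that $v_m+\rho h_m$, $\rho\in\mathbb Q$, is a boundary slope of $J(t)$. Then there are a subspace $L\subset\R^I$ and a vector $k\in L$ with $k_m=1$ such that
\begin{equation}\label{eq:linear}
\Bigl|\,\rho\,x_m+\sum_{e\ne m}t_ek_ex_e\Bigr|\le C_0\,m\,\|k\|\,\|x\|\qquad\text{for all }x\in L .
\end{equation}
The subspace $L$ is defined by one condition $(x_0,x_m,x_Z)\in\Lambda$, with $\Lambda\in\mathcal L$, together with some of the equations
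\begin{equation}\label{eq:binomial}
x_{j-1}=2x_j\quad(1\le j\le m),\qquad x_Z=2x_j\quad(0\le j\le m).
\end{equation}
The equations that are used involve only coordinates in which $k$ is non-zero.
\end{prop}

Take a connected essential surface in $E(J(t))$ with the given slope, and isotope it to meet the cores of the surgery tori as few times as possible. Its intersection $S$ with $M$ is essential in $M$. Put $t_m=\rho$, so that any boundary curves of $S$ on $\partial_eM$ have slope $v_e+t_eh_e$. Let $k_e$ be the geometric intersection number of $\partial S$ with $h_e$, and put $\kappa=\|k\|$. We have $k_m>0$, and we will divide $k$ by $k_m$ at the end. Note that $k_e=0$ only if $S$ misses $\partial_eM$.

Let $\mathcal T$ be the tree dual to the preimage of $S$ in the universal cover of $M$, with edges of length one. Write $\ell(g)$ for the translation length of $g\in\pi_1(M)$ on $\mathcal T$. If $\ell(g)>0$, orient the axis of $g$ in the direction of translation, and let $\varphi_g\colon\mathcal T\to\R$ be the projection to the axis followed by an arclength coordinate. Since $S$ is essential, the following holds (compare \cite[Section 1]{KS}).
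\begin{itemize}
\item[($*$)] Distinct lifts of $\partial S$ in one boundary plane of the universal cover lie on distinct lifts of $S$.
\end{itemize}
Consequently $\ell(h_e)=k_e$. Moreover, if $k_e>0$, then
\begin{equation}\label{eq:translate}
\varphi_{h_e}(v_e\,x)-\varphi_{h_e}(x)=-t_ek_e\qquad\text{for all }x\in\mathcal T .
\end{equation}
We will split this translation into contributions from the blocks, the pants and $G$, and we take these in turn. For the elementary facts about isometries of trees, see~\cite{CM}.

\begin{lem}\label{lem:block}
The fundamental group of a block has three standard generators that move a common point of $\mathcal T$ by at most $3\kappa$.
\end{lem}

\begin{proof}
Let $a_i$ be a path from one side of the plane of the tetrahedral graph to the other, through the $i$th face. Then $g_{ij}=a_ia_j^{-1}$ is a meridian of the edge between faces $i$ and $j$. So $\ell(g_{ij})\le\kappa$, and $g_{ij}g_{jl}=g_{il}$.

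If the axes or fixed sets of isometries $g$ and $h$ are at distance $d>0$, then $\ell(gh)=\ell(g)+\ell(h)+2d$. So those of $g_{ij}$ and $g_{jl}$ are at distance at most $\kappa/2$, and some point $y_{ijl}$ is moved at most $3\kappa$ by each of $g_{ij}$, $g_{jl}$ and $g_{il}$. The set of points that an isometry moves by at most $3\kappa$ is convex. Hence the median of $y_{123}$, $y_{124}$ and $y_{134}$ is moved at most $3\kappa$ by $g_{12}$, $g_{13}$ and $g_{14}$. These elements generate the group.
\end{proof}

\begin{lem}\label{lem:segment}
Suppose that $g_1g_2g_3=1$, that each $g_i$ moves both $x,y\in\mathcal T$ by at most $\delta$, and that $d=d(x,y)>10\delta$. Then there are $\epsilon_i\in\{0,\pm1\}$, with $\epsilon_i=0$ exactly when $\ell(g_i)=0$, such that $\sum_i\epsilon_i\,\ell(g_i)=0$ and
\[
\varphi_{g_i}(y)-\varphi_{g_i}(x)=\epsilon_i\,d+O(\delta)\qquad\text{whenever }\epsilon_i\ne0 .
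\]
\end{lem}

\begin{proof}
The oriented segments $[x,y]$ and $[g_ix,g_iy]$ coincide apart from end pieces of length at most $\delta$. So $g_i$ slides the points of $[x,y]$ at distance more than $\delta$ from the ends along $[x,y]$, by a signed amount $\theta_i$ with $|\theta_i|\le\delta$. Following the midpoint, we see that $\theta_1+\theta_2+\theta_3=0$. If $\theta_i=0$, then $g_i$ has a fixed point. Otherwise $\ell(g_i)=|\theta_i|$, and the axis of $g_i$ contains all points of $[x,y]$ at distance more than $2\delta$ from the ends. Let $\epsilon_i$ be the sign of $\theta_i$.
\end{proof}

We know nothing explicit about $G$, but it is a fixed manifold, and so normal surface theory applies. For $e\in\{0,m,Z\}$ with $k_e>0$, co-orient $\partial S\cap\partial_eM$ so that $h_e$ crosses it positively. Let $\sigma_e$ be the algebraic intersection number of the arc $v_e\cap G$ with $\partial S$. In all other cases put $\sigma_e=0$.

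\begin{lem}\label{lem:G}
There is a finite set $\mathcal L$ of rational subspaces of $\R^3$, depending only on the marked manifold $G$, such that the following hold after an isotopy of $S$.
\begin{enumerate}
\item In $P_0$ and $P_m$, the arcs of intersection with $S$ are essential and meet the tripods $O(\kappa)$ times. The circles of intersection lie in thin collars of cuffs with $k_e=0$.
\item Some $\Lambda\in\mathcal L$ contains $(k_0,k_m,k_Z)$, and $\sum_e\sigma_ex_e=O(\kappa\|x\|)$ for all $x\in\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $P=P_0\cup P_m$ and $S_G=S\cap G$. Consider the positions of $S$ in which $\partial S$ meets the cuffs minimally and $S\cap P$ has no trivial circle. In such a position the arcs of $S\cap P$ are essential by ($*$), and each circle is parallel to a cuff with $k_e=0$. The surface $S_G$ is incompressible. It has no disk component, because $\partial G$ is incompressible. Choose a position that minimizes first $-\chi(S_G)$ and then the number of components of $S_G$.

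We claim that $S_G$ has no boundary compression along an arc $b\subset\partial G$ that misses the cuffs. By incompressibility, such an arc is not parallel into $\partial S_G$. So, by ($*$), it does not lie in one of the annuli. Suppose $b\subset P$, and push $S$ across the disk. This lowers $-\chi(S_G)$, so it must create a trivial circle in $P$. Thus $b$ joins two parallel circles. But then the component of $S_G$ in question is an annulus parallel into $P$, and pushing it out of $G$ lowers the number of components. This proves the claim.

Fix a triangulation of $G$ in which the cuffs are subcomplexes and each annulus is a single Euclidean band of triangles. A system of essential arcs in a pair of pants is determined up to isotopy by the numbers of its ends on the cuffs. So we can arrange (1), and also that the arcs meet the edges in $P$ only $O(\kappa)$ times.

Working in $G$ alone, slide the circles of $S\cap P$ into the adjacent annuli, and discard any boundary-parallel annuli that they bound. The resulting surface $S'$ is incompressible, and boundary-incompressible relative to the cuffs. It can therefore be made normal by an isotopy that preserves the cuffs and does not raise the number of intersections with any edge \cite[Section 3.3]{Matveev}. The arcs meet the edges in $P$ only $O(\kappa)$ times both before and after this isotopy. So the net number of their ends that pass the foot of a tripod is $O(\kappa)$, and each $\sigma_e$ changes by $O(\kappa)$.

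Write $S'=\sum n_FF$ as a normal sum of fundamental surfaces, of which there are finitely many. If $F$ meets $P$, then $n_F=O(\kappa)$. If not, then $\partial F$ consists of $m_e(F)$ cores of the annulus on $\partial_eM$, for $e\in\{0,m,Z\}$. Call such an $F$ {\em large} if $n_F>C\kappa$, where $C$ is a sufficiently big constant. Counting intersections with an edge that crosses an annulus, we find
\begin{equation}\label{eq:large}
|\sigma_e|=\sum_{F\text{ large}}n_F\,m_e(F)+O(\kappa)\qquad\text{if }k_e>0 .
\end{equation}

Let $\epsilon_e\in\{0,\pm1\}$ be the sign of $\sigma_e$, and let $F$ be large. We apply the argument of Hatcher~\cite{Hatcher} to the compatible normal surfaces $S'$ and $F$. Make their boundaries straight in the annuli, so that they cross in $m_e(F)k_e$ points on $\partial_eM$. If this number is not zero, then the arcs of $\partial S'$ wind several times around the annulus, in the direction given by $\epsilon_e$. The regular exchange at a crossing adds one more turn in the same direction. So whether it turns left or right from $\partial S'$ onto $\partial F$ is determined by $\epsilon_e$. Since $G$ is orientable, the regular exchanges at the two ends of an arc of $S'\cap F$ turn in opposite ways. Hence $\sum_e\epsilon_em_e(F)k_e=0$.

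Define $\Lambda$ by the equations $\sum_e\epsilon_em_e(F)x_e=0$, one for each large $F$. Only finitely many subspaces arise in this way, and (2) follows from \eqref{eq:large}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Put $S$ in the position of Lemma~\ref{lem:G}. To each lift of the base point of a pair of pants we assign two points of $\mathcal T$, one for each side of the pants, equivariantly under $\pi_1(M)$. On a side that faces $G$, take the vertex of $\mathcal T$ whose region contains the lifted base point. For a block, join its base point to those of its four pants by paths that depend only on the type of the marked block. Lift these paths, assign the point given by Lemma~\ref{lem:block} to their four ends, and extend equivariantly.

The marked blocks come from a finite list, so the loops that occur below are words of bounded length in the standard generators. Together with Lemma~\ref{lem:G}(1), this gives the following.
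\begin{itemize}
\item[(a)] The three based cuff loops of a pair of pants move its two points by $O(\kappa)$.
\item[(b)] Suppose $k_e>0$, and two lifted base points are joined by a tripod leg, a spanning arc in $v_e$ and another leg. Then the values of $\varphi_{h_e}$ at the corresponding points differ by $O(\kappa)$ if the arc lies in a block, and by $\sigma_e+O(\kappa)$ if it lies in $G$.
\end{itemize}

Let $k_e>0$, and follow a lift of $v_e$ through one period. It runs alternately along spanning arcs and across cuffs. By \eqref{eq:translate} and (b),
\begin{equation}\label{eq:telescope}
-t_ek_e=\sigma_e+\sum_{\text{cuffs on }\partial_eM}\bigl(\varphi_{h_e}(x_+)-\varphi_{h_e}(x_-)+O(\kappa)\bigr),
\end{equation}
where $x_-$ and $x_+$ are the points assigned to the two sides of the pants, in the order in which $v_e$ meets them.

A term of this sum is unchanged if we reverse both $h_e$ and $v_e$. So, to compute the terms that belong to one pair of pants, we may orient its cuffs $g_1,g_2,g_3$ as its boundary. Then $g_1g_2g_3=1$. Since each $(h_e,v_e)$ is a positive basis, the curves $v_e$ cross the pants in the same direction at all three cuffs. Let $e_1,e_2,e_3$ be the indices of the cuffs, and let $d=d(x_-,x_+)$. By (a) and Lemma~\ref{lem:segment}, either $d=O(\kappa)$, and then the terms are $O(\kappa)$, or the terms are $\epsilon_id+O(\kappa)$ and the linear form $\sum_i\epsilon_ix_{e_i}$ vanishes at $k$. By \eqref{eq:cuffs}, this form is either zero, or one of $\pm(x_{j-1}-2x_j)$ and $\pm(x_Z-2x_j)$. It involves only coordinates with $k_e>0$.

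Let $L$ be defined by the vanishing of these forms and by the subspace $\Lambda$ of Lemma~\ref{lem:G}. Then $k\in L$. For $x\in L$, multiply \eqref{eq:telescope} by $x_e$ and sum over the $e$ with $k_e>0$. The terms $\epsilon_id$ cancel for each pair of pants, and $\sum_e\sigma_ex_e=O(\kappa\|x\|)$. There are $O(m)$ cuffs, so $\sum_et_ek_ex_e=O(m\kappa\|x\|)$. Dividing $k$ by $k_m$ gives \eqref{eq:linear}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pf}

For $\Lambda\in\mathcal L$, put $\Lambda_1=\{(x_0,x_Z):(x_0,1,x_Z)\in\Lambda\}$. Whenever $\Lambda_1$ is a line, fix an equation $\alpha x_0+\beta x_Z=\eta$ for it with integer coefficients. Choose an integer $D>4$ that exceeds all the numbers $\alpha^2$. Let $f_j=(-1)^j(m+j)$ for $0\le j\le m$. These integers are distinct, $|f_j|\le2m$, and $|f_{j+1}-f_j|\ge2m$. For an integer $N$, define $t(N)$ by
\[
t_j=ND\,4^{j+1}(f_{j+1}-f_j)\quad(0\le j<m),\qquad t_Z=N .
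\]

\begin{prop}\label{prop:diam}
There is a constant $C_1$ such that $\diam J(t(N))=O(|N|\,m\,4^m)$ whenever $|N|\ge C_1^m$.
\end{prop}

\begin{proof}
The numerical value of the slope $v_m+\rho h_m$ differs from $\pm\rho$ by a constant that depends only on the knot. So it suffices to bound $|\rho|$. Let $k$, $L$ and $\Lambda$ be given by Proposition~\ref{prop:linear}. Put $y_j=2^{j+1}x_j$ and
\[
Q(x)=x_Z^2+D\sum_{j=0}^{m-1}(f_{j+1}-f_j)\,y_j^2 ,
\]
and write $Q(\cdot,\cdot)$ for the associated bilinear form. Then \eqref{eq:linear} becomes
\begin{equation}\label{eq:Q}
|\rho\,x_m+N\,Q(k,x)|\le C_0\,m\,\|k\|\,\|x\|\qquad(x\in L).
\end{equation}
We will show that $Q$ has a unique critical point $k^*$ on $L\cap\{x_m=1\}$, that $Q(k^*)=O(m4^m)$, and that $\rho$ is close to $-NQ(k^*)$.

The equations \eqref{eq:binomial} now read $y_{j-1}=y_j$ and $y_j=2^jx_Z$. Those of the first kind that are used to define $L$ divide $\{0,\dots,m\}$ into intervals, which we call {\em runs}. A run $[a,b]$ on which $y_j=y$ contributes $D(f_{b+1}-f_a)y^2$ to $Q$, where $f_{m+1}$ means $f_m$. This coefficient is a multiple of $D$, is $O(m)$, and is non-zero unless the run is $\{m\}$. Say that a run is {\em attached at $j$} if it contains $j$ and the equation $y_j=2^jx_Z$ is used. In that case $k_Z\ne0$, so a run is attached at no more than one index.

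Call a run {\em free} if it is not attached and contains neither $0$ nor $m$. Each free run gives a line that splits off $L$ as a $Q$-orthogonal summand, and $Q$ is non-zero on this line. So a critical point vanishes on the free runs. Let $\mathcal A$ be the set of $x\in L$ that have $x_m=1$ and vanish on the free runs. Such an $x$ is determined by $(x_0,x_Z)$, so we regard $\mathcal A$ as an affine subspace of the plane. On it,
\[
Q=a_0x_0^2+a_Zx_Z^2+a_m .
\]
Here $a_0x_0^2$ comes from the run of $0$. The constant $a_m$ comes from the run of $m$ if this is a different run, and is zero otherwise. The remaining runs and the term $x_Z^2$ make up $a_Zx_Z^2$. Thus
\[
a_0\equiv0,\quad a_Z\equiv1\pmod D,\qquad 0\ne a_0=O(m),\qquad a_Z,\,a_m=O(m4^m).
\]
There are three cases.

{\em Case 1: there is only one run.} Then $a_Z=1$, and $x_0=2^m$ on $\mathcal A$. If $\mathcal A$ is a line, the critical point has $x_Z=0$. If it is a point, then $x_Z$ is determined by an attachment or by $\Lambda$, and so $x_Z=O(2^m)$.

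{\em Case 2: there are several runs, and the run of $m$ is attached at $i$.} Then $x_Z=2^{m+1-i}$ on $\mathcal A$. All other attachments are at indices less than $i$. So $a_Z=O(m4^i)$ and $a_Zx_Z^2=O(m4^m)$. If $\mathcal A$ is a line, the critical point has $x_0=0$. If it is a point, then $x_0=O(2^m)$, again by an attachment or by $\Lambda$.

{\em Case 3: there are several runs, and the run of $m$ is not attached.} Then $\mathcal A$ is $\Lambda_1$, or the intersection of $\Lambda_1$ with a line $2x_0=2^jx_Z$. If $\mathcal A$ is the plane, the critical point is the origin. If $\mathcal A$ is a point, then either $\Lambda_1$ is that point, or $(2^j\alpha+2\beta)x_Z=2\eta$ with a non-zero integer coefficient. In both situations $x_Z=O(1)$ and $x_0=O(2^m)$.

Finally, suppose that $\mathcal A$ is a line $\alpha x_0+\beta x_Z=\eta$. Either this is $\Lambda_1$, or $(\alpha,\beta,\eta)=(2,-2^j,0)$. The integer $d=a_0\beta^2+a_Z\alpha^2$ is not zero. This is clear if $\alpha=0$, and otherwise $d\equiv\alpha^2\not\equiv0\pmod D$. So there is a unique critical point, and it is given by
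\[
(x_0,x_Z)=\frac\eta d\,(\alpha a_Z,\ \beta a_0),\qquad Q=a_m+\frac{\eta^2a_0a_Z}d .
\]
The last term vanishes if $\eta=0$, so we may assume that $\alpha,\beta,\eta=O(1)$. If $\alpha=0$, the term equals $\eta^2a_Z/\beta^2$. If $\alpha\ne0$, then $\alpha^2a_Z/d=1-a_0\beta^2/d=O(m)$, and the term is $O(m^2)$.

In every case we have found a unique critical point $k^*$, and $Q(k^*)=O(m4^m)$. The same description gives a constant $C_2\ge1$ with two further properties. First, $\|k^*\|\le C_2^m$. Second, $L\cap\{x_m=0\}$ has a $Q$-orthogonal basis of integer vectors $u$ with $\|u\|\le C_2^m$ and $|Q(u)|\ge1$. For this basis, take one vector for each free run, together with the direction of $\mathcal A$ if it is a line, or its two coordinate directions if it is the plane.

Since $Q(k^*,u)=0$ for each $u$, we have
\[
k-k^*=\sum_u\frac{Q(k,u)}{Q(u)}\,u .
\]
Applying \eqref{eq:Q} to the vectors $u$ gives $\|k-k^*\|\le C_0m(m+1)C_2^{2m}\|k\|/|N|$. If $C_1$ is large enough, this is at most $\frac12\|k\|$, and so $\|k\|\le2C_2^m$. Now apply \eqref{eq:Q} to $x=k^*$. As $Q(k,k^*)=Q(k^*)$, we get
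\[
|\rho|\le|N|\,|Q(k^*)|+2C_0\,m\,C_2^{2m}=O(|N|\,m\,4^m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:M} and the Margulis lemma, $M$ has disjoint horospherical cusp tori on which every slope is longer than a universal positive constant. So, on each cusp, only $O(1)$ of the slopes $v_e+t_eh_e$ have length at most $2\pi$. If these are avoided, then $J(t)$ is hyperbolic, by the $2\pi$-theorem~\cite{BH} and~\cite{Thurston}. Together with the exceptions in Lemma~\ref{lem:twist}, this rules out $O(m)$ values of $N$. We can therefore choose $N$ with $C_1^m\le N\le C_1^m+O(m)$ such that both knots $J(t(\pm N))$ are hyperbolic and Lemma~\ref{lem:twist} applies to both knots $K(t(\pm N))$.

Since $|a+o|+|{-a}+o|\ge2|a|$, for one of the two signs we have
\[
\var K(t(\pm N))\ge\sum_{j=0}^{m-1}4^{m-j}|t_j|\ge8D\,Nm^24^m .
\]
Let $J_m$ be the knot $J(t(\pm N))$ with this sign. By Lemma~\ref{lem:twist} and Propositions~\ref{prop:lower} and~\ref{prop:diam},
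\[
c(J_m)\ge Nm^24^m,\qquad \diam(J_m)=O(Nm4^m).
\]
In particular $\frac{\diam(J_m)}{c(J_m)}=O(\frac1m)$. Moreover $\log(Nm^24^m)=O(m)$, and $x/\log x$ is increasing for $x\ge3$. Hence $\diam(J_m)=O\bigl(c(J_m)/\log c(J_m)\bigr)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams}
C.\ Adams,
Thrice-punctured spheres in hyperbolic 3-manifolds.
Trans.\ Amer.\ Math.\ Soc.\ \textbf{287} (1985), 645--656.

\bibitem{Agol}
I.\ Agol,
Small 3-manifolds of large genus.
Geom.\ Dedicata \textbf{102} (2003), 53--64.

\bibitem{BM}
K.\ Baker and K.\ Motegi,
The stable crossing number of a twist family of knots and the satellite crossing number conjecture.
arXiv:2404.05308

\bibitem{BH}
S.\ Bleiler and C.\ Hodgson,
Spherical space forms and Dehn filling.
Topology \textbf{35} (1996), 809--833.

\bibitem{CM}
M.\ Culler and J.\ Morgan,
Group actions on $\R$-trees.
Proc.\ London Math.\ Soc.\ \textbf{55} (1987), 571--604.

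\bibitem{CS}
M.\ Culler and P.\ Shalen,
Boundary slopes of knots.
Comment.\ Math.\ Helv.\ \textbf{74} (1999), 530--547.

\bibitem{FH}
M.\ Freedman and Z.-X.\ He,
Divergence-free fields: energy and asymptotic crossing number.
Ann.\ of Math.\ \textbf{134} (1991), 189--229.

\bibitem{FKP}
D.\ Futer, E.\ Kalfagianni and J.\ Purcell,
Slopes and colored Jones polynomials of adequate knots.
Proc.\ Amer.\ Math.\ Soc.\ \textbf{139} (2011), 1889--1896.

\bibitem{GW}
M.\ Greene and B.\ Wiest,
A natural framing of knots.
Geom.\ Topol.\ \textbf{2} (1998), 31--64.

\bibitem{Gromov}
M.\ Gromov,
Volume and bounded cohomology.
Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ \textbf{56} (1982), 5--99.

\bibitem{Hatcher}
A.\ Hatcher,
On the boundary curves of incompressible surfaces.
Pacific J.\ Math.\ \textbf{99} (1982), 373--377.

\bibitem{IM1}
K.\ Ichihara and S.\ Mizushima,
Crossing number and diameter of boundary slope set of Montesinos knot.
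Comm.\ Anal.\ Geom.\ \textbf{16} (2008), 565--589.

\bibitem{IM2}
K.\ Ichihara and S.\ Mizushima,
Lower bounds on boundary slope diameters for Montesinos knots.
arXiv:math/0703252

\bibitem{IMNS}
M.\ Ishikawa, T.\ Mattman, K.\ Namiki and K.\ Shimokawa,
Alternating knots with large boundary slope diameter.
arXiv:1911.08562

\bibitem{Kawauchi}
A.\ Kawauchi,
Almost identical imitations of $(3,1)$-dimensional manifold pairs.
Osaka J.\ Math.\ \textbf{26} (1989), 743--758.

\bibitem{Ketchell}
S.\ Ketchell,
The crossing number and arc index of satellite knots.
arXiv:2609.20900

\bibitem{KS}
B.\ Klaff and P.\ Shalen,
The diameter of the set of boundary slopes of a knot.
Algebr.\ Geom.\ Topol.\ \textbf{6} (2006), 1095--1112.

\bibitem{Lackenby}
M.\ Lackenby,
The crossing number of satellite knots.
Algebr.\ Geom.\ Topol.\ \textbf{14} (2014), 2379--2409.

\bibitem{MMR}
T.\ Mattman, G.\ Maybrun and K.\ Robinson,
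Boundary slope diameter and crossing number of 2-bridge knots.
arXiv:math/0510496

\bibitem{Matveev}
S.\ Matveev,
Algorithmic topology and classification of 3-manifolds.
Second edition, Springer, 2007.

\bibitem{Thurston}
W.\ Thurston,
Three-dimensional manifolds, Kleinian groups and hyperbolic geometry.
Bull.\ Amer.\ Math.\ Soc.\ \textbf{6} (1982), 357--381.

\end{thebibliography}
\end{document}
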